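\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\allowdisplaybreaks

\begin{document}

\title{Ideal Corners and Rough Corners Scatter in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
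\maketitle

\begin{abstract}
We extend corner scattering in the hyperbolic spaces $\Hy^n$ to corners whose vertex lies at infinity, and to potentials which are only measurable. Suppose that near the vertex the scatterer is contained in a circular cone of opening $\theta\in[0,\pi[$, where $\theta=0$ means an ideal vertex, and that the potential has relative oscillation at most $\delta$ there. We prove that there are no non-scattering energies if $\delta\theta^2<c_n(1-\delta)(\pi-\theta)^3$. The dimension is arbitrary and no regularity of the boundary is required. In $\Hy^2$ we show that this condition is optimal up to the constant, that an ideal corner cannot be widened by any power, and that at an ideal vertex the potential need not have a jump.

\medskip
\noindent{\bf Keywords}: hyperbolic geometry; non-scattering; corner; ideal vertex; measurable potential

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 35P25, 58J50, 35R30, 35B60
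\end{abstract}

\section{Introduction and main results}

The first subsection below reviews the Euclidean results, and the second sets up the hyperbolic problem and states our three theorems. Sections \ref{sec:cyl}--\ref{sec:coer} develop the tools. The two corner scattering theorems are proved in Section~\ref{sec:corner}, and the examples showing their limits are constructed in Section~\ref{sec:examples}.

\subsection{Background: corners in $\R^n$}

\paragraph{Corner scattering.}
An energy is non-scattering for a potential if some non-trivial incident wave of that energy has a vanishing far-field pattern. Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} found that a jump at a rectangular corner excludes all such energies. The same was then shown for planar sectors, circular cones and edges \cite{PSV,EH}, and for a dense family of star-shaped cones in $\R^3$ \cite{BP}. Free boundary methods \cite{CV,SS1} reach much more general singularities, provided that the incident wave does not vanish at the singular point. Salo and Shahgholian \cite{SS2} removed this proviso for convex or piecewise $C^1$ planar domains, and for edge points in all dimensions. Conditional results for some planar cusps are given in \cite{HV}. We refer to \cite{CVsurvey} for a survey.

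\paragraph{Rough potentials.}
In these works the potential has a limit at the vertex. Two recent papers go beyond this in the plane. Ruff and Xiao \cite{RX} allow different limits in two adjacent sectors. Diao, Dong, Fei and Liu \cite{DDFL} consider bounded measurable real contrasts which stay away from zero, and incident plane waves. They show that a convex corner of opening $\theta$ scatters these waves if the relative oscillation of the contrast is below $\sin\theta$, or if the contrast has one sign and $\theta\le2\pi/3$. They also construct transparent polygons. To exclude non-scattering energies one needs a bound for the oscillation which serves all incident waves at once, whatever their order of vanishing at the vertex.

\subsection{Corners in $\Hy^n$}

\paragraph{Scattering.}
Our setting is that of Bl{\aa}sten and Vesalainen \cite{BV}; see \cite{IK} for the general theory. Let $n\ge2$ and $\R_+={]0,\infty[}$. In the half-space model $\R^{n-1}\times\R_+$, with measure $\mathrm d\mu=x_n^{-n}\dd x$, the free operator is
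\[
H_0=-x_n^2\Delta+(n-2)\,x_n\p_n-\frac{(n-1)^2}4.
\]
A function $u\in L^2_{\mathrm{loc}}$ belongs to $B^\ast(\Hy^n)$ if
\[
\frac1{\log R}\int_{1/R<x_n<R}\abs u^2\dd\mu
\]
is bounded for $R>e$, and to $\mathring B^\ast(\Hy^n)$ if in addition this quantity tends to zero as $R\to\infty$. An \emph{incident wave} of energy $\lambda\in\R_+$ is a solution $w\in B^\ast(\Hy^n)$ of $(H_0-\lambda)w=0$. By \cite{IK}, as recalled in \cite[Sect.~1.2]{BV}, the incident waves are precisely the functions
\begin{equation}\label{eq:herglotz}
w(x',x_n)=x_n^{(n-1)/2}\int_{\R^{n-1}}e^{ix'\cdot\xi}\,K_{i\sqrt\lambda}(\abs\xi x_n)\,g(\xi)\dd\xi,\qquad g\in L^2(\R^{n-1}).
\end{equation}
Equivalently, they are the Poisson integrals
\[
\int_{\R^{n-1}}\Bigl(\frac{x_n}{\abs{x'-y}^2+x_n^2}\Bigr)^{(n-1)/2+i\sqrt\lambda}\varphi(y)\dd y,\qquad\varphi\in L^2(\R^{n-1}).
\]
Composition with an isometry $\Phi$ replaces $\varphi$ by $\abs{\Phi'}^{(n-1)/2-i\sqrt\lambda}\,\varphi\circ\Phi$, which has the same norm. Hence \eqref{eq:herglotz} is available in every system of half-space coordinates.

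\begin{definition}\label{def:ns}
We call $\lambda\in\R_+$ a non-scattering energy for $V\in L^\infty(\Hy^n)$ if $(H_0+V-\lambda)(w+u)=0$ for some incident wave $w\not\equiv0$ of energy $\lambda$ and some $u\in\mathring B^\ast(\Hy^n)$.
\end{definition}

This is the definition of \cite{BV} without the requirement of compact support. Potentials may be complex-valued. The Helmholtz equation is covered by replacing $V$ with $\lambda V$, which affects none of our hypotheses.

\paragraph{Finite and ideal corners.}
Theorems 3--5 of \cite{BV} exclude non-scattering energies for compactly supported potentials with a jump at a convex angle in $\Hy^2$, at an orthant in $\Hy^n$, or at a conformal image of one of these. The potential must be at least H\"older continuous in the corner. Hyperbolic space also has corners of angle zero, such as those of an ideal triangle. There the vertex is infinitely far away and the incident wave has no Taylor expansion at it. We treat both kinds of corner together.

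If $p\in\Hy^n$, a \emph{cone of opening} $\theta\in{]0,\pi[}$ with vertex $p$ is the union of the rays from $p$ which make an angle at most $\theta/2$ with a fixed ray. The \emph{depth} of a point at distance $r$ from $p$ is $t=-\log\tanh(r/2)$. If $p$ lies on the sphere at infinity $\p\Hy^n$, we choose half-space coordinates with $p=\infty$. A cone with vertex $p$ is then a set $\Sigma\times\R_+$, where $\Sigma\subset\R^{n-1}$ is a closed ball centred at the origin. Its opening is $\theta=0$, and the depth is $t=x_n$. Thus the sets $\{t>T\}$ are punctured balls or horoballs centred at $p$.

\begin{definition}\label{def:corner}
A closed set $\Omega\subset\Hy^n$ has a corner of opening at most $\theta$ at $p\in\Hy^n\cup\p\Hy^n$ if
\begin{enumerate}[i)]
\item for some $T$, the set $\Omega\cap\{t>T\}$ lies in a cone of opening $\theta$ with vertex $p$,
\item for every $T$, the set $\Omega\cap\{t>T\}$ has positive measure, and
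\item every component of $\Hy^n\setminus\Omega$ contains a hyperbolic half-space.
\end{enumerate}
\end{definition}

The last condition holds if $\Omega$ is compact with connected complement, and also if $\Omega$ is convex. To allow the potential to decay towards the vertex, we call a continuous function $\varrho\colon\R_+\to\R_+$ a \emph{profile} if $\varrho(t+s)/\varrho(t)\to1$ as $t\to\infty$, uniformly for $s\in[0,1]$. Examples are $1$, $t^{-m}$ and $e^{-\sqrt t}$. At an ideal vertex, $t^{-m}$ corresponds to exponential decay in the hyperbolic distance.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $c_n>0$ with the following property. Let $\Omega\subset\Hy^n$ have a corner of opening at most $\theta\in[0,\pi[$ at a finite or ideal point, and let $V\in L^\infty(\Hy^n)$ vanish outside $\Omega$. Assume that there are a number $\gamma\in\C\setminus\{0\}$, a profile $\varrho$ and numbers $T$ and $\delta\in[0,1[$ such that
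\begin{equation}\label{eq:osc}
\Bigl|\frac V{\gamma\,\varrho(t)}-1\Bigr|\le\delta\quad\text{a.e.\ in }\Omega\cap\{t>T\}
\end{equation}
and
\begin{equation}\label{eq:condition}
\delta\,\theta^2<c_n\,(1-\delta)\,(\pi-\theta)^3.
\end{equation}
Then $V$ has no non-scattering energies.
\end{theorem}

If $V|_\Omega$ has a non-zero limit at a finite vertex, then $\delta$ can be taken arbitrarily small. So the theorem contains Theorems 3--5 of \cite{BV} and extends them to every corner which fits into a convex circular cone. The corner need not have a tangent cone or positive density. At an outward cusp $\theta$ can be taken arbitrarily small, and every $\delta<1$ is allowed. At an ideal vertex \eqref{eq:condition} says exactly that $\delta<1$. This cannot be relaxed, since $V=0$ satisfies \eqref{eq:osc} with $\delta=1$. The choice $\varrho(t)=t^{-m}$ gives the following.

\begin{corollary}
Let $\Omega$ be the convex hull of finitely many points of $\Hy^n\cup\p\Hy^n$, at least one of them ideal, and assume that $\Omega$ has interior points. Let $o\in\Hy^n$ and $m\ge0$. If a measurable real potential vanishes outside $\Omega$, and lies between two positive multiples of $e^{-m\,d(o,\cdot)}$ in $\Omega$, then it has no non-scattering energies.
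\end{corollary}

In two dimensions an ideal corner scatters even without a jump.

\begin{theorem}\label{thm:nojump}
Let $\Omega\subset\Hy^2$ have a corner at an ideal point, placed at $\infty$, and let $V\in L^\infty(\Hy^2)$ vanish outside $\Omega$. Assume that there are a profile $\varrho$ and constants $c,\ell>0$ such that $\abs V\le\varrho(x_2)$ and $\Re V\ge0$ for large $x_2$, and
\[
\int_T^{T+\ell}\!\!\int_\R\Re V\dd x_1\dd x_2\ge c\,\varrho(T)
\]
for all large $T$. Then $V$ has no non-scattering energies.
\end{theorem}

This applies, for instance, to the smooth potentials $b(x_1)\,\zeta(x_2)\,x_2^{-m}$, where $m\ge0$, the function $b\in C^\infty_{\mathrm c}(\R)$ is non-negative and non-zero, and the smooth function $\zeta$ vanishes near $0$ and equals $1$ near $\infty$.

\paragraph{Sharpness.}
Our last theorem shows that in $\Hy^2$ only the constant in \eqref{eq:condition} can be improved, and that the width of an ideal corner may not grow like any power of the depth.

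\begin{theorem}\label{thm:examples}
Every $\lambda\in\R_+$ is a non-scattering energy for potentials $V\in L^\infty(\Hy^2)$ of each of the following two kinds.
\begin{enumerate}[i)]
\item Let $\theta\in{]0,\pi[}$ and $\delta\in{]0,1[}$ satisfy $\delta\theta^2>C(1-\delta)(\pi-\theta)^3$, where $C$ is a certain absolute constant. The potential vanishes outside a bounded sector of opening $\theta$, and $\abs{V-1}\le\delta$ in the sector near its vertex.
\item Let $\alpha\in{]0,1[}$ and $m\ge0$. The potential vanishes outside a set $\{\abs{x_1}\le x_2^\alpha,\ x_2\ge T\}$, and in this set $V=x_2^{-m}(1+o(1))$ as $x_2\to\infty$.
\end{enumerate}
\end{theorem}

These examples are real-valued only in case i) with $\theta\ge\pi/2$. We do not determine the best constant $c_n$, and we prove the optimality of the exponents in \eqref{eq:condition} only for $n=2$.

The proof of Theorem~\ref{thm:main} does not use complex geometrical optics. Near either kind of vertex, $\Hy^n$ is conformal to a half-cylinder. Along most of its generators, and most of the time, the incident wave behaves like a real exponential. A coercivity estimate shows that a scattered wave supported in $\Omega$ cannot follow this behaviour, and must decay faster than every exponential. This forces $\Omega$ to be so thin that the scattered wave vanishes beyond a finite depth, which is impossible. The quadratic form in the coercivity estimate is a weighted variant of the fourth-order form used for transmission eigenvalues \cite{PS,BV}, and the energy estimates are modelled on those for Saint-Venant's principle \cite{HK}.

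\section{Reduction to a cylinder}\label{sec:cyl}

Norms and inner products without subscripts are those of $L^2$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{A Rellich type lemma}

As $\Omega$ may be unbounded, we need a form of Rellich's theorem which is local at infinity. Such results go back to Mazzeo \cite{Mazzeo}; see \cite{Ves} for a Euclidean relative. We give a short proof for $\mathring B^\ast$, based on Ehrenpreis' device of repeated convolutions.

\begin{lemma}\label{lem:rellich}
Let $G\subset\Hy^n$ be a connected open set containing a hyperbolic half-space. If $u\in\mathring B^\ast(\Hy^n)$ solves $(H_0-\lambda)u=0$ in $G$, then $u=0$ in $G$.
\end{lemma}

\begin{proof}
Write $t=x_n$. After a horizontal translation, $G$ contains a set $\{\abs{x'}<2r,\ t<r\}$. There $\tilde u=t^{-(n-2)/2}u$ solves $\Delta\tilde u+(\lambda+\frac14)t^{-2}\tilde u=0$. By assumption,
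\begin{equation}\label{eq:littleo}
\int_{1/R}^r\norm{\tilde u(\cdot,t)}^2\,t^{-2}\dd t=o(\log R).
\end{equation}
Dyadic summation gives $\int_0^r\norm{\tilde u(\cdot,t)}^2t^{-1}\dd t<\infty$, and so $\int_0^t\norm{\tilde u(\cdot,s)}\dd s\le Ct$.

For $\psi\in C_{\mathrm c}^\infty(B(0,2r))$ put $f_\psi(t)=\int\tilde u(x',t)\psi(x')\dd x'$. Then $f_\psi''+(\lambda+\frac14)t^{-2}f_\psi=-f_{\Delta\psi}$, and therefore
\[
f_\psi(t)=\sum_\pm c_\pm t^{1/2\pm i\sqrt\lambda}-\int_0^t\sqrt{\frac{ts}\lambda}\,\sin\Bigl(\sqrt\lambda\log\frac ts\Bigr)f_{\Delta\psi}(s)\dd s.
\]
The modulus of the kernel is at most $\sqrt{ts}\log(t/s)\le t-s$. So the integral is $O(t^2)$, and \eqref{eq:littleo} forces $c_\pm=0$. Iterating $m$ times we get
\begin{equation}\label{eq:iterate}
\abs{f_\psi(t)}\le\frac{C\,t^{2m}}{(2m-1)!}\norm{\Delta^m\psi}.
\end{equation}

Now let $\psi,\phi\in C_{\mathrm c}^\infty(B(0,r))$, where $\phi$ is an even probability density. Let $\psi_m$ be the convolution of $\psi$ with $m$ copies of $m^{n-1}\phi(m\,\cdot)$. It is supported in $B(0,2r)$, and $\norm{\Delta^m\psi_m}\le(m^2\norm{\Delta\phi}_{L^1})^m\norm\psi$. Also $\psi_m\to\psi$ in $L^2$, because $\widehat\phi(\xi/m)^m\to1$ boundedly. Applying \eqref{eq:iterate} to $\psi_m$ and letting $m\to\infty$, we find that $f_\psi(t)=0$ for all $t$ below a positive bound independent of $\psi$. Thus $u$ vanishes in an open subset of $G$, and it is real-analytic in $G$.
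\end{proof}

\subsection{Cylindrical coordinates}

From here to the end of Section~\ref{sec:corner} we assume that $\Omega$ has a corner at $p$, that $V\in L^\infty(\Hy^n)$ vanishes outside $\Omega$, and that $w$ and $u$ are as in Definition~\ref{def:ns}. By Lemma~\ref{lem:rellich}, $u=0$ outside $\Omega$.

In terms of the depth, the hyperbolic metric is $h(t)^2(\mathrm dt^2+g_M)$, with the following data.
\begin{itemize}
\item If $p$ is finite, then $M=S^{n-1}$ and $h=1/\sinh t$. The cross-section $\Sigma$ of the cone is a closed cap of radius $\theta/2$. We put $\sigma=1$.
\item If $p$ is ideal, then $g_M$ is flat and $h=1/t$. Only a neighbourhood of the ball $\Sigma$ will matter, and we regard it as a subset of a large flat torus $M$. We put $\sigma=0$.
\end{itemize}
Points are written as $(t,x)\in\R\times M$. Measures and Sobolev norms now refer to the product metric, and $I_j=[j,j+1]\times M$. Put
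\[
\nu=\frac{n-2}2,\qquad A^2=-\Delta_M+\sigma\nu^2,\qquad L_\tau=(\p_t-\tau)^2-A^2,\qquad L=L_0.
\]
The operators $H_0+\frac14$ and $-L$ are the conformal Laplacians of the two metrics, so $(H_0+\frac14)(h^{-\nu}f)=-h^{-\nu-2}Lf$. From now on $w$ and $u$ stand for $h^\nu w$ and $h^\nu u$. For large $t$ they satisfy
\begin{equation}\label{eq:cyl}
Lw=q_0w,\qquad Lu=q_1u+h^2Vw,
\end{equation}
where $q_0=-(\lambda+\frac14)h^2$ and $q_1=q_0+h^2V$ tend to zero uniformly as $t\to\infty$.

The function $w$ is bounded for large $t$; in the ideal case see \eqref{eq:holo} below. The function $u$ is \emph{tempered}, by which we mean that $\norm u_{H^2(I_j)}$ grows at most polynomially. By interior regularity it suffices to check this for the $L^2$-norms. At a finite vertex $u$ is bounded. At an ideal vertex $\Omega\cap I_j$ lies within hyperbolic distance $O(\log j)$ of a fixed point, so the $B^\ast$-bound gives $\norm u_{L^2(I_j)}^2=O(j^2\log j)$.

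Let $\varrho$ be the profile in the theorem under consideration. By mollifying $\log\varrho$ we obtain a smooth positive function $\rho(t)$ such that, as $t\to\infty$,
\begin{equation}\label{eq:rho}
\frac{h^2\varrho}\rho\to1,\qquad(\log\rho)'\to-2\sigma,\qquad(\log\rho)''\to0.
\end{equation}

\begin{lemma}\label{lem:carleman}
For every $\tau_0>0$ there are $C,\eps_0>0$ with the following properties.
\begin{enumerate}[a)]
\item If $\abs\tau\le\tau_0$ and $f\in H^2(\R\times M)$ vanishes outside $\R\times\Sigma$, then $\norm f_{H^2}\le C\norm{L_\tau f}$.
\item Let $f\in H^2_{\mathrm{loc}}(\R\times M)$ be tempered and vanish outside $[t_1,\infty[\times\Sigma$. If the real function $\phi(t)$ and the function $q(t,x)$ satisfy $\abs{\phi'}\le\tau_0$, $\abs{\phi''}\le\eps_0$ and $\abs q\le\eps_0$ for $t\ge t_1$, then
\[
\norm{e^\phi f}_{H^2}\le C\norm{e^\phi(L-q)f}.
\]
\end{enumerate}
\end{lemma}

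\begin{proof}
After a Fourier transform in $t$, part a) reduces to
\[
\norm g_{H^2(M)}+\eta^2\norm g\le C\norm{((i\eta-\tau)^2-A^2)g}
\]
for $\eta\in\R$ and $g$ supported in $\Sigma$. For $\abs\eta\ge2\tau_0+1$ this follows by expanding in eigenfunctions of $A^2$. If it failed for the remaining $\eta$, elliptic regularity and compactness would produce an eigenfunction of $A^2$ vanishing outside $\Sigma$. This is impossible, as eigenfunctions are real-analytic.

For b), assume first that $g=e^\phi f\in H^2$. We have
\[
e^\phi Lf=(\p_t^2-2\phi'\p_t+\phi'^2-\phi''-A^2)g.
\]
Take a partition of unity $\sum_j\zeta(t/\ell-j)^2=1$ with $\zeta\in C_{\mathrm c}^\infty(\R)$ and $\ell\ge1$. Apply a) to each $\zeta(t/\ell-j)g$, with $\tau$ equal to a value of $\phi'$ on its support. Summing the squares gives
\[
\norm g_{H^2}\le C\norm{e^\phi(L-q)f}+C(\ell\eps_0+\ell^{-1})\norm g_{H^1}.
\]
The last term is absorbed if we choose $\ell$ large and then $\eps_0$ small. In general, apply this case, with $2\tau_0+1$ in place of $\tau_0$, to the weights $\phi(t)-\psi(t-R)$. Here $\psi$ is convex with $\psi''$ small, $\psi(t)=0$ for $t\le0$, and $\psi'(t)=\tau_0+1$ for large $t$. Then let $R\to\infty$.
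\end{proof}

\section{The incident wave near the vertex}\label{sec:incident}

We shall remove an exponential factor from the incident wave by setting $W=e^{\kappa t}w$. For positive integers $j,\ell$ and for $\eps>0$ define the exceptional set
\[
E_j(\ell,\eps)=\bigl\{x\in\Sigma:\abs{W(t,x)-W(j,x)}>\eps\abs{W(j,x)}\text{ for some }t\in[j,j+\ell]\bigr\}.
\]
The aim of this section is the following substitute for a Taylor expansion.

\begin{proposition}\label{prop:incident}
There is $\kappa\ge0$, of the form $N+\nu$ with an integer $N\ge0$ when $p$ is finite, for which $W=e^{\kappa t}w$ has the following properties.
\begin{enumerate}[a)]
\item Fix $\ell$ and $\eps$. If the integer $T$ is large, then $\abs{E_j(\ell,\eps)}\le\eps$ for at least half of the integers $j\in[T,2T[$.
\item There are $C,c>0$ and arbitrarily large integers $T$ such that for all $s>0$,
\[
\bigl|\{(t,x)\in[T,2T]\times\Sigma:\abs{W(t,x)}<e^{-sT}\}\bigr|\le CTe^{-cs}.
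\]
\end{enumerate}
\end{proposition}

We use two classical inequalities on a convex body $D\subset\R^m$. The first is the Remez inequality of Brudnyi and Ganzburg \cite{BG}: a real polynomial $\Pi$ of degree at most $d$ satisfies
\begin{equation}\label{eq:remez}
\sup_D\abs\Pi\le(4m\abs D/\abs S)^d\sup_S\abs\Pi
\end{equation}
for each $S\subset D$ of positive measure. The second concerns functions $f$ which are holomorphic, with $\abs f\le1$, in a fixed complex neighbourhood of $D$. If $B>0$ and $\max_D\abs f\ge e^{-B}$, then
\begin{equation}\label{eq:cartan}
\bigl|\{y\in D:\abs{f(y)}<e^{-sB}\}\bigr|\le Ce^{-cs}\qquad(s>0),
\end{equation}
where $C$ and $c$ depend only on $D$ and the neighbourhood. This is Cartan's minimum modulus estimate \cite{Levin} on the segments issuing from a maximum point, integrated in polar coordinates; compare \cite{Brudnyi}.

\begin{lemma}\label{lem:halfplane}
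Let $g\not\equiv0$ be bounded and holomorphic for $\Re t>0$, and put $\kappa=-\limsup_{t\to+\infty}t^{-1}\log\abs{g(t)}$. Then $0\le\kappa<\infty$ and $\abs{e^{\kappa t}g(t)}\le\sup\abs g$. For fixed $\ell$ and $\eps$, all but $o(T)$ of the integers $j\in[T,2T]$ satisfy $\abs{g'/g+\kappa}\le\eps$ on $[j,j+\ell]$.
\end{lemma}

\begin{proof}
The first claims are part of the canonical factorization of bounded functions in a half-plane, in which $-\kappa$ is the mean type \cite[Ch.~5 and 6]{RR}. The logarithmic derivative of the factorization is
\[
\frac{g'(t)}{g(t)}+\kappa=\sum_z\Bigl(\frac1{t-z}-\frac1{t+\bar z}\Bigr)+\int_\R\frac{\mathrm d\omega(s)}{(t-is)^2},
\]
where $z$ runs over the zeros of $g$, and
\[
\sum_z\frac{\Re z}{1+\abs z^2}<\infty,\qquad\int_\R\frac{\mathrm d\abs\omega(s)}{1+s^2}<\infty.
\]
Let $t\in[T,2T]$ and $T\to\infty$. The integral is $o(1)$ by dominated convergence. So is the sum over the zeros with $\abs{z-3T/2}>T$, whose terms are $O(\Re z/(T^2+\abs z^2))$. Each of the other zeros $z_1,\dots,z_m$ contributes at least $c/T$ to the tail of the convergent series above, so $m=o(T)$. Hence, uniformly on $[T,2T]$,
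\[
g'/g+\kappa=S+o(1),\qquad S(t)=\sum_{i=1}^m\frac1{t-z_i}.
\]
The weak type $(1,1)$ inequality for the Hilbert transform, applied to a sum of Poisson kernels and point masses, gives $\abs{\{t\in\R:\abs S>\eps/3\}}\le Cm/\eps$. Moreover, the integral of $\abs{S'}$ over the real points at distance at least $1$ from all the $z_i$ is at most $4m$. Thus all but $O(m)$ of the intervals $[j,j+\ell]\subset[T,2T]$ have distance at least $1$ from the $z_i$, contain a point with $\abs S\le\eps/3$, and satisfy $\int_j^{j+\ell}\abs{S'}\le\eps/3$. On these intervals $\abs S\le2\eps/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incident}]
Let first $p$ be finite. The original incident wave is a real-analytic function $w_0$ of the Poincar\'e ball coordinate $y=e^{-t}x$. Let $Y\not\equiv0$ be the lowest homogeneous part of its Taylor series, let $N$ be its degree, and put $\kappa=N+\nu$. Then $W(t,x)\to2^\nu Y(x)$ as $t\to\infty$. Since $Y\ne0$ almost everywhere, $\abs{E_j(\ell,\eps)}\to0$, which gives a). The functions $e^{jN}w_0(e^{-j}y)$ converge to $Y$ locally uniformly in $\C^n$. So \eqref{eq:cartan} on the unit ball gives $\abs{I_j\cap\{\abs W<e^{-s}\}}\le Ce^{-cs}$ uniformly for large $j$, and b) follows by summation.

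Now let $p$ be ideal, and put $f=t^{-1/2}w$. This is the integral in \eqref{eq:herglotz}. Since $\abs{K_{i\sqrt\lambda}(z)}\le K_0(\Re z)$ for $\Re z>0$, the Cauchy--Schwarz inequality shows that $f$ extends holomorphically, with
\begin{equation}\label{eq:holo}
\abs{f(t,x)}\le C(\Re t)^{-(n-1)/2}\qquad\text{for }\Re t>1,\quad\abs{\Im x}<\tfrac12\Re t.
\end{equation}
We may assume that $\abs f\le1$ there. For $x\in\Sigma$ let
\[
\kappa(x)=-\limsup_{t\to+\infty}t^{-1}\log\abs{f(t,x)}\ge0.
\]
For almost every $x$ we have $f(\cdot,x)\not\equiv0$, and then $\kappa(x)<\infty$ by Lemma~\ref{lem:halfplane}.

We claim that for fixed $\beta\ge0$ and $\eta>0$, and for sets $S\subset\Sigma$ with $\abs S\ge\eta$,
\begin{equation}\label{eq:spread}
\sup_S\abs{f(t,\cdot)}\le e^{-\beta t}\quad\Longrightarrow\quad\sup_\Sigma\abs{f(t,\cdot)}\le e^{-\beta t+o(t)},
\end{equation}
where $o(t)$ does not depend on $S$. Indeed, $f(t,\cdot)$ is bounded by $1$ in the complex ball of radius $t/2$. For large $t$, its Taylor polynomial of degree $d=\lceil(\beta+1)t/\log t\rceil$ therefore differs from it on $\Sigma$ by at most $(C/t)^d\le e^{-\beta t}$. Since $d=o(t)$, the claim follows from \eqref{eq:remez} applied to the real and imaginary parts of this polynomial.

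If $\kappa(x)>\beta$ on a set of positive measure, then the hypothesis of \eqref{eq:spread} holds on a fixed set of positive measure for all large $t$, and so $\kappa(x)\ge\beta$ everywhere. Hence $\kappa(x)$ is equal to a constant $\kappa$ almost everywhere.

We have $\p_tW/W=\p_tf/f+\kappa+1/(2t)$. By Lemma~\ref{lem:halfplane}, applied to $f(1+\cdot,x)$, almost every $x$ belongs to $E_j(\ell,\eps)$ for only $o(T)$ of the integers $j\in[T,2T[$. By dominated convergence the mean of $\abs{E_j(\ell,\eps)}$ over these integers tends to zero, which gives a). Finally, there are arbitrarily large integers $T$ for which $\max_{[T,2T]\times\Sigma}\abs f\ge e^{-(2\kappa+1)T}$. For them we apply \eqref{eq:cartan} to $(\tau,x)\mapsto f(T\tau,x)$ on $[1,2]\times\Sigma$. As $\abs W\ge\abs f$, this gives b).
\end{proof}

\section{A coercivity estimate}\label{sec:coer}

Condition \eqref{eq:condition} comes from the following inequality on spherical caps, which defines the constant $c_n$. What matters is that it is uniform in $N$.

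\begin{lemma}\label{lem:cap}
There is $c_n>0$ with the following property. Let $\theta\in{]0,\pi[}$, let $N\ge0$ be an integer and let $k=N+1+\nu$. If $f\in H^2(S^{n-1})$ vanishes outside a cap of radius $\theta/2$, then
\[
\norm{(A^2-k^2-1)f}^2\ge4k^2\,\Gamma\,\norm f^2,\qquad\Gamma=1+2c_n\frac{(\pi-\theta)^3}{\theta^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is real and that the cap is $\{x_n\ge\eps\}$, where $\eps=\cos(\theta/2)$. In this proof $\Delta$ and $\nabla$ refer to the sphere, and constants depend only on $n$. Put $X=(A^2-k^2-1)/(2k)$. It is enough to show that
\begin{equation}\label{eq:twobounds}
\norm{Xf}^2\ge(1+c\eps^3)\norm f^2,\qquad\text{and that}\qquad\norm f\le C\theta\norm{Xf}\ \text{ if }\theta\le\pi/2.
\end{equation}

\emph{Step 1.} Let $\mathcal B=\{\abs{x_n}<\eps\}$. We show that every spherical harmonic $Y$, of any degree $l$, satisfies
\begin{equation}\label{eq:band}
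\norm Y\le C\eps^{-3/2}\norm Y_{L^2(\mathcal B)}.
\end{equation}
Let $\zeta=\zeta_0(x_n/\eps)$, where $\zeta_0$ is a fixed smooth odd function equal to $1$ on $[\frac12,\infty[$. The functions $Y$ and $\zeta Y$ have opposite parities under $x\mapsto-x$, so $\zeta Y$ has no component of degree $l$. The eigenvalues $\lambda_j=j(j+n-2)$ of $-\Delta$ satisfy $2(\lambda_j-\lambda_l)^2\ge1+\lambda_j$ for $j\ne l$. Hence we can solve $(\Delta+\lambda_l)\psi=\zeta Y$ with $\norm\psi_{H^1}\le C\norm{\zeta Y}$. As $Y$ is orthogonal to $(\Delta+\lambda_l)(\zeta\psi)$,
\[
\norm{\zeta Y}^2=-\ip Y{2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta}.
\]
The derivatives of $\zeta$ are supported in $\{\abs{x_n}\le\eps/2\}$. By the trace theorem, the $L^2$-norm of $\psi$ on this set is at most $C\eps^{1/2}\norm\psi_{H^1}$. Thus $\norm{\zeta Y}\le C\eps^{-3/2}\norm Y_{L^2(\mathcal B)}$, and \eqref{eq:band} follows because $\abs\zeta=1$ outside $\mathcal B$.

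\emph{Step 2.} Let $g(x)=f(x)+(-1)^Nf(-x)$. The two terms have disjoint supports, so $\norm g^2=2\norm f^2$ and $\norm{Xg}^2=2\norm{Xf}^2$. Only degrees $l\equiv N\pmod2$ occur in $g$. On harmonics of degree $l$ the operator $X$ is multiplication by $X_l=((l+\nu)^2-k^2-1)/(2k)$, which increases with $l$. We have $X_N=-1$, $X_{N+2}=1$ and $X_{N+4}\ge3$. If $N\ge2$, then $k\ge3$ and $X_{N-2}=-3+4/k\le-5/3$. So the degrees other than $N$ and $N+2$ which occur in $g$ satisfy $\abs{X_l}\ge5/3$, and hence $X_l^2-1\ge\frac14(\abs{X_l}+1)^2$.

Write $g=g_N+g_{N+2}+g'$, where the first two terms are the components of the indicated degrees, and put $D=\norm{Xg}^2-\norm g^2$. By the above,
\[
\norm{g'}^2\le D,\qquad\norm{(X\pm1)g'}^2\le4D.
\]
The function $g$ vanishes in $\mathcal B$ and $X$ is a differential operator. So in $\mathcal B$ we have $2g_N=(X-1)g'$ and $2g_{N+2}=-(X+1)g'$. Now \eqref{eq:band} gives $\norm g^2\le C\eps^{-3}D$, which is the first bound in \eqref{eq:twobounds}.

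\emph{Step 3.} Let $\theta\le\pi/2$ and $Gf=\frac{n-1}2x_nf-\nabla x_n\cdot\nabla f$. The Hessian of $x_n$ is $-x_n$ times the metric, and integration by parts gives
\[
\ip f{Gf}=0,\qquad\ip{-\Delta f}{Gf}=\int x_n\Bigl(\abs{\nabla f}^2+\frac{(n-1)^2}4f^2\Bigr).
\]
On the cap, $x_n\ge1/\sqrt2$ and $\abs{\nabla x_n}\le\theta$. The first identity thus yields $\norm f\le C\theta\norm{\nabla f}$, and so $\norm{Gf}\le C\theta\norm{\nabla f}$. The left side of the second identity equals $2k\ip{Xf}{Gf}$, whence $\norm{\nabla f}\le C\theta k\norm{Xf}$ and $\norm f\le C\theta^2k\norm{Xf}$. Therefore
\[
(k^2+1)\norm f^2=\norm{\nabla f}^2+\nu^2\norm f^2-2k\ip{Xf}f\le C\theta^2k^2\norm{Xf}^2.
\]
This is the second bound in \eqref{eq:twobounds}.
\end{proof}

We return to the cylinder, for either kind of vertex. With $\kappa$ from Proposition~\ref{prop:incident}, define
\begin{equation}\label{eq:PQ}
k=\kappa+\sigma,\qquad P=L_{\kappa+2\sigma},\qquad Q=P-4\sigma k=L_{-\kappa}-4k\,\p_t.
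\end{equation}
The operator $P$ will act on the rescaled scattered wave. The adjoint of $Q$ almost annihilates $W$ wherever $W$ varies slowly in $t$.

\begin{proposition}\label{prop:coercive}
Let $\delta\in[0,1[$ satisfy \eqref{eq:condition}, and let $a$ be a measurable function with $\abs{a-1}\le\delta$. There is $c>0$ such that
\[
\Re\ip{a^{-1}PZ}{QZ}\ge c\norm Z_{H^2}^2
\]
for all $Z\in H^2(\R\times M)$ vanishing outside $\R\times\Sigma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:carleman}~a) it suffices to bound the left side from below by $c\norm{PZ}^2$. If $\sigma=0$, then $Q=P$ and $\Re a^{-1}\ge1/2$, so this is clear.

Let $\sigma=1$, and put $R=P-2k=Q+2k$. At frequency $\eta$ in $t$, and on the eigenspace where $A^2=\alpha^2$, the symbol of $R$ has squared modulus
\[
(k^2+1-\alpha^2-\eta^2)^2+4(k+1)^2\eta^2\ge(k^2+1-\alpha^2)^2.
\]
Lemma~\ref{lem:cap}, applied to $Z(t,\cdot)$, therefore gives $\norm{RZ}^2\ge4k^2\Gamma\norm Z^2$. In particular $\norm{PZ}\le2\norm{RZ}$. The map $z\mapsto(1-\delta^2)/z$ preserves the disc $\abs{z-1}\le\delta$. Hence
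\begin{align*}
(1-\delta^2)\Re\ip{a^{-1}PZ}{QZ}&\ge\Re\ip{PZ}{QZ}-\frac\delta2\bigl(\norm{PZ}^2+\norm{QZ}^2\bigr)\\
&=(1-\delta)\norm{RZ}^2-4k^2(1+\delta)\norm Z^2\\
&\ge\Bigl(1-\delta-\frac{1+\delta}\Gamma\Bigr)\norm{RZ}^2.
\end{align*}
The last coefficient is positive exactly when \eqref{eq:condition} holds.
\end{proof}

\section{Corner scattering}\label{sec:corner}

Until Theorem~\ref{thm:main} is proved we assume its hypotheses. We absorb $\gamma$ into $w$ and increase $\delta$ slightly, keeping \eqref{eq:condition}. By \eqref{eq:cyl} and \eqref{eq:rho} we then have, for large $t$,
\begin{equation}\label{eq:u}
(L-q_1)u=\rho\,a\,\chi_\Omega\,w,\qquad\abs{a-1}\le\delta.
\end{equation}
We set $a=1$ outside $\Omega$ and for the remaining $t$. The function $U=e^{\kappa t}u/\rho$ satisfies
\begin{equation}\label{eq:U}
PU=a\,\chi_\Omega W+o(1)\,(\abs U+\abs{\p_tU}),\qquad\text{while}\qquad L_\kappa W=q_0W.
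\end{equation}
Here $o(1)$ tends to zero uniformly as $t\to\infty$. Since $\Omega$ is closed, all derivatives of $u$ vanish outside $\Omega$. In the pairings below, only the values of the incident wave on $\Omega$ will therefore enter.

\subsection{The tail energy}

Let $z=\rho^{-1/2}u$, and define
\[
F(s)=\int_{t>s}\bigl(\abs z^2+\abs{\nabla z}^2+\abs{\nabla^2z}^2\bigr).
\]

\begin{lemma}\label{lem:tail}
For all large $s$ we have $0<F(s)<\infty$, and for $0<r\le1$,
\begin{equation}\label{eq:caccioppoli}
F(s+r)\le C\int_{s<t<s+r}\bigl(r^{-4}\abs z^2+r^{-2}\abs{\nabla z}^2\bigr).
\end{equation}
Moreover, there are $c_0>0$ and $\vartheta\in{]0,1[}$ such that, for large $s$ and small $r$,
\begin{equation}\label{eq:thin}
\abs{\Omega\cap\{s<t<s+r\}}\le c_0r^n\quad\Longrightarrow\quad F(s+r)\le\vartheta F(s).
\end{equation}
\end{lemma}

\begin{proof}
As $w\ne0$ almost everywhere, \eqref{eq:u} and Definition~\ref{def:corner}~ii) give $F(s)>0$. On $\Omega$ we have $\rho\le Ch^2\abs V\le Ch^2$, and $w$ is bounded, so $\rho^{1/2}\chi_\Omega w$ is square integrable for large $t$. Lemma~\ref{lem:carleman}~b) with $e^\phi=\rho^{-1/2}$, applied to $u$ cut off at a large depth, shows that $F(s)<\infty$.

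Let $\zeta(t)$ be the square of a smooth function which rises from $0$ to $1$ on $[s,s+r]$, chosen so that $\abs{\zeta^{(j)}}\le Cr^{-j}$ and $\abs{(\zeta^2)^{(j)}}\le Cr^{-j}\zeta$ for $j=1,2$. Denote the integral in \eqref{eq:caccioppoli} by $J^2$, and put $X=\norm{\rho^{1/2}\zeta\chi_\Omega w}$. Lemma~\ref{lem:carleman}~b), applied to $\zeta u$, gives
\[
\norm{\zeta z}_{H^2}\le C(X+J).
\]
Next, $\int\overline w\,(L-q_0)(\zeta^2u)=0$. The integration by parts is justified because a cut-off in $I_j$ causes an error of at most $C\norm{\rho^{1/2}w}_{L^2(\Omega\cap I_j)}\norm z_{H^1(I_j)}$, which tends to zero. Since
\[
(L-q_0)(\zeta^2u)=\zeta^2\rho\,a\,\chi_\Omega w+(q_1-q_0)\zeta^2u+[L,\zeta^2]u,
\]
taking real parts gives $(1-\delta)X^2\le o(1)X\norm{\zeta z}+CXJ$ as $s\to\infty$. The two estimates together yield $\norm{\zeta z}_{H^2}\le CJ$, and \eqref{eq:caccioppoli} follows.

For \eqref{eq:thin}, cover $M$ by balls $B$ of radius $r$ with bounded overlap. If $c_0$ is small, then $z$ and $\nabla z$ vanish on at least half of each set ${]s,s+r[}\times B$. Poincar\'e's inequality on these sets, applied to $z$ and to $\abs{\nabla z}$, gives $J^2\le C(F(s)-F(s+r))$. Inserting this into \eqref{eq:caccioppoli} proves \eqref{eq:thin}.
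\end{proof}

\subsection{From slow variation to rapid decay}

Put $b_i=\norm U_{H^2(I_i)}$. By \eqref{eq:U}, for large $i$,
\begin{equation}\label{eq:Wb}
\norm W_{L^2(\Omega\cap I_i)}\le Cb_i.
\end{equation}
The next lemma says that where $W$ varies slowly, the energy of $U$ in a long piece of the cylinder is controlled by the energy at its two ends.

\begin{lemma}\label{lem:ends}
There are constants $C_1$, $j_1$ and $\eps_1\in{]0,\frac12]}$, independent of $\ell$, with the following property. If $j\ge j_1$, $\eps\le\eps_1$ and $\abs{E_j(\ell,\eps)}\le\eps$, then
\[
\sum_{m=i}^{i'}b_m^2\le C_1\bigl(b_i^2+b_{i'}^2\bigr)\qquad\text{for }j\le i<i'<j+\ell.
\]
\end{lemma}

\begin{proof}
Let $S^2$ be the sum on the left and let $B^2=b_i^2+b_{i'}^2\le S^2$. Choose $\zeta(t)$ supported in $[i,i'+1]$ and equal to $1$ on $[i+1,i']$, with uniformly bounded $C^2$-norm. Put $Z=\zeta U$ and $\Phi=\zeta^2U$. By \eqref{eq:U},
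\[
\norm{a^{-1}PZ-\zeta\chi_\Omega W}\le CB+o(1)S
\]
as $j\to\infty$. Also $\zeta QZ-Q\Phi$ is supported in $\Omega\cap(I_i\cup I_{i'})$ and has norm at most $CB$. Proposition~\ref{prop:coercive} and \eqref{eq:Wb} now give
\begin{equation}\label{eq:sv}
c(S^2-B^2)\le\abs{\ip W{Q\Phi}}+CBS+o(1)S^2.
\end{equation}
Since $L_{-\kappa}$ is the adjoint of $L_\kappa$, formulas \eqref{eq:PQ} and \eqref{eq:U} show that
\[
\ip W{Q\Phi}=\ip{q_0W}\Phi-4k\ip W{\p_t\Phi}.
\]
The first term is $o(1)S^2$ by \eqref{eq:Wb}.

We split the second term according to whether $x$ lies in $E=E_j(\ell,\eps)$. For $x\notin E$ we may replace $W(t,x)$ by $W(t,x)-W(j,x)$, because $\int\p_t\Phi\dd t=0$. This difference has modulus at most $2\eps\abs{W(t,x)}$, so these $x$ contribute at most $C\eps S^2$. For the other $x$, the H\"older and Sobolev inequalities give
\[
\norm{\p_t\Phi}_{L^2([m,m+1]\times E)}\le\abs E^{1/(2n)}\norm{\p_t\Phi}_{L^{2n/(n-1)}(I_m)}\le C\eps^{1/(2n)}b_m,
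\]
so by \eqref{eq:Wb} they contribute at most $C\eps^{1/(2n)}S^2$. For small $\eps$ and large $j$, \eqref{eq:sv} therefore yields $S\le CB$.
\end{proof}

Given $\Lambda>1$, we call an integer $i$ \emph{$\Lambda$-regular} if $F(i)\le\Lambda F(i+1)$. At such a depth the incident wave cannot concentrate on a small part of $\Omega$.

\begin{lemma}\label{lem:spread}
For every $\Lambda$ there is $\eta>0$ such that all large $\Lambda$-regular integers $i$ satisfy $b_i>0$ and
\[
\bigl|\{(t,x)\in\Omega\cap I_i:\eta\,b_i\le\abs{W(t,x)}\le b_i/\eta\}\bigr|\ge\eta.
\]
\end{lemma}

\begin{proof}
For large $\Lambda$-regular $i$, Lemma~\ref{lem:tail} gives $0<F(i)\le C\Lambda\norm z_{H^1(I_i)}^2$. The logarithm of the factor in $U=e^{\kappa t}\rho^{-1/2}z$ has bounded first and second derivatives, so $0<b_i\le C\sqrt\Lambda\,\norm U_{H^1(I_i)}$.

Translate $I_i$ to $I_0$. The functions $\chi_\Omega W/b_i$ are bounded in $L^2(I_0)$ by \eqref{eq:Wb}. If the lemma were false, they would tend to zero in measure, and hence weakly, along a sequence of $\Lambda$-regular $i\to\infty$. A subsequence of $U/b_i$ would then converge in $H^1(I_0)$ to a non-zero function $U_\infty$ which vanishes for $x\notin\Sigma$, and which solves $PU_\infty=0$ by \eqref{eq:U}. This contradicts the real-analyticity of such solutions.
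\end{proof}

\begin{proposition}\label{prop:rapid}
We have $T^{-1}\log F(T)\to-\infty$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Fix $\Lambda$. Take $\eta$ from Lemma~\ref{lem:spread}, put $\eps=\min(\eps_1,\eta/2)$, and let $\ell$ be a large integer. Let $j$ be large and $\abs{E_j(\ell,\eps)}\le\eps$. We claim that fewer than $\ell/2$ of the integers $i\in[j,j+\ell[$ are $\Lambda$-regular.

For each $\Lambda$-regular $i$ in this range, Lemma~\ref{lem:spread} and the definition of $E_j(\ell,\eps)$ show that the set
\[
\Sigma_i=\{x\in\Sigma:\eta\,b_i/2\le\abs{W(j,x)}\le2b_i/\eta\}
\]
has measure at least $\eta-\eps\ge\eta/2$. If the claim fails, some point lies in $m\ge\ell\eta/(4\abs\Sigma)$ of these sets. The corresponding numbers $b_i$ are positive, and any two of them have ratio at most $4/\eta^2$. Lemma~\ref{lem:ends}, applied to the first and the last of the corresponding indices, gives $m\le\max(1,32C_1\eta^{-4})$. This is a contradiction if $\ell$ was chosen large in terms of $\eta$ and $C_1$.

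It follows that $F(j+\ell)\le\Lambda^{-\ell/2}F(j)$. By Proposition~\ref{prop:incident}~a), this holds for at least $T/2$ integers $j\in[T,2T[$ when $T$ is large. As $F$ is non-increasing,
\[
\frac{T\ell}4\log\Lambda\le\sum_{T\le j<2T}\log\frac{F(j)}{F(j+\ell)}\le\ell\log\frac{F(T)}{F(3T)}.
\]
So $F(3T)\le\Lambda^{-T/4}F(T)$ for all large integers $T$, and $\Lambda$ was arbitrary.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $F$ vanishes at a finite depth, which contradicts Lemma~\ref{lem:tail}. Fix an integer $m$ with $\vartheta^{m-1}\le e^{-1}$, and let $s_0$ be a large integer. The requirements on $s_0$ below do not depend on $T$. By Proposition~\ref{prop:rapid} we can then choose a large $T$, as in Proposition~\ref{prop:incident}~b), with $F(T)\le e^{-s_0T}$. Put $s_i=2^is_0$ and $T_i=(2-2^{-i})T$. We prove by induction that
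\begin{equation}\label{eq:induction}
F(T_i)\le e^{-s_iT}\qquad(i=0,1,2,\dots).
\end{equation}

Assume \eqref{eq:induction} for some $i$, and let $\Omega_i=\Omega\cap\{T_i<t<2T\}$. By \eqref{eq:u} and \eqref{eq:rho} we have $\int_{\Omega_i}\abs W^2\le e^{CT}F(T_i)$. We split $\Omega_i$ according to whether $\abs W<e^{-s_iT/4}$. Proposition~\ref{prop:incident}~b) and Chebyshev's inequality give, for large $s_0$,
\[
\abs{\Omega_i}\le CTe^{-cs_i}+e^{CT-s_iT/2}\le C'Te^{-c's_i}.
\]
Divide $\{T_i<t<T_{i+1}\}$ into $ms_iT$ slabs of equal thickness $r$. Then $r=2^{-i-1}/(ms_i)\ge1/(2ms_i^2)$. The number of slabs in which $\Omega$ has measure greater than $c_0r^n$ is at most
\[
c_0^{-1}(2ms_i^2)^n\,C'Te^{-c's_i}\le s_iT,
\]
again for large $s_0$. We apply \eqref{eq:thin} in all the other slabs and obtain
\[
F(T_{i+1})\le\vartheta^{(m-1)s_iT}F(T_i)\le e^{-2s_iT}.
\]
This proves \eqref{eq:induction} for all $i$, and hence $F(2T)=0$.
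\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nojump}]
Assume that there is a non-scattering energy. Sections \ref{sec:cyl} and \ref{sec:incident} apply with $\sigma=\nu=0$, and $\Sigma$ is an interval. Equations \eqref{eq:u} and \eqref{eq:U} hold with $a=h^2V/\rho$. Instead of the bound for $\abs{a-1}$, we now know that for large $t$ the function $a$ is bounded, $\Re a\ge0$, and the integral of $\Re a$ over $[t,t+\ell]\times\Sigma$ has a positive lower bound.

Regard $W(t)=W(t,\cdot)$ as an $L^2(\Sigma)$-valued holomorphic function for $\Re t>1$. Lemma~\ref{lem:halfplane} gives $\norm{W(t)}\le C\abs t^{1/2}$. By \eqref{eq:spread} and the definition of $\kappa$, this norm does not decay exponentially on the real axis. So there is a sequence $T\to\infty$, and numbers $\eps=\eps(T)\to0$, such that $\eps^2T\ge\log T$ and $\norm{W(T)}\ge e^{-\eps^2T}$.

Let $t_\ast$ be a point of $[2,\infty[$ at which the norm of $G(t)=e^{-\eps(t-T)^2/T}W(t)$ is largest. Since $\norm{G(t_\ast)}\ge e^{-\eps^2T}$, we have $t_\ast/T\to1$. For large $T$, the subharmonic function $\log(\norm G/\norm{G(t_\ast)})$ is at most $\eps T$ in the disc $\abs{t-t_\ast}\le T/2$, and at most $0$ on its real diameter. By the two-constants theorem it is at most $C\eps\abs{\Im t}$ for $\abs{t-t_\ast}\le T/4$. Hence the functions $W_T(s)=W(t_\ast+s)/\norm{W(t_\ast)}$ satisfy
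\begin{equation}\label{eq:WT}
\norm{W_T(s)}\le e^{C\eps\abs s}
\end{equation}
for complex $s$ with $\abs s\le T/4$. The bounds $\norm{W(t)}\le Ct^{1/2}$ and $\norm{W(t_\ast)}\ge e^{-\eps^2T}$ extend \eqref{eq:WT} to all real $s\ge2-t_\ast$.

Cauchy's estimates on circles of radius $1/\eps$ show that $W_T'$ and $W_T''$ tend to zero locally uniformly. By \eqref{eq:U}, so does $(\p_x^2+\kappa^2)W_T$. Because $\Sigma$ is an interval, $W_T(0)$ is then bounded in $H^2(\Sigma)$. Along a subsequence, $W_T(s)$ therefore converges in $L^2(\Sigma)$, locally uniformly in $s$, to a function $\varphi(x)$ with $\norm\varphi=1$ and $\varphi''+\kappa^2\varphi=0$.

Let $U_T(s,x)=U(t_\ast+s,x)/\norm{W(t_\ast)}$. Fix a small $\beta>0$. We apply Lemma~\ref{lem:carleman}~b) to $u$, cut off at a fixed large depth $t_1$, with the weight
\[
\phi(t)=\kappa t-\log\rho(t)-\beta\sqrt{1+(t-t_\ast-s)^2}.
\]
For fixed $s$ and large $T$ this gives
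\[
\norm{U_T}_{H^2([s,s+1]\times M)}^2\le C\int_{t_1-t_\ast}^\infty e^{-2\beta\abs{s'-s}}\norm{W_T(s')}^2\dd s'+Ce^{-2\beta(t_\ast+s)+2\eps^2T}.
\]
By \eqref{eq:WT}, the upper limit of the right side as $T\to\infty$ is bounded independently of $s$. Passing to weak limits of $U_T$ and of $a(t_\ast+\cdot,\cdot)$, we obtain $L_\kappa U_\infty=a_\infty\varphi$ on $\R\times M$. Here $U_\infty$ is supported in $\R\times\Sigma$ and its norms in $H^2(I_j)$ are bounded. The function $y(s)=\int_\Sigma U_\infty(s,x)\overline{\varphi(x)}\dd x$ is thus bounded together with $y'$, and
\[
y''-2\kappa y'=\int_\Sigma a_\infty\abs\varphi^2\dd x.
\]
The function $\varphi$ has finitely many zeros in $\Sigma$, and $a_\infty$ inherits the three properties of $a$ listed above. So the integral of the real part of the right side over any interval of length $\ell$ has a fixed positive lower bound. This contradicts the boundedness of $y'-2\kappa y$.
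\end{proof}

\section{Non-scattering potentials via explicit solutions}\label{sec:examples}

Let $w$ be an incident wave, and let $u\in L^2(\Hy^2;\mathrm d\mu)$ be locally of class $C^{1,1}$ and vanish outside a closed set $\Omega$. If $w+u\ne0$ almost everywhere in $\Omega$, we may define
\begin{equation}\label{eq:V}
V=-\chi_\Omega\,\frac{(H_0-\lambda)u}{w+u}.
\end{equation}
Whenever this function is bounded, $\lambda$ is a non-scattering energy for it. Both families of examples are of this form.

\begin{proof}[Proof of Theorem~\ref{thm:examples}~i)]
We use polar coordinates $(r,s)$ in the Poincar\'e disc, where $H_0+\frac14=-\frac14(1-r^2)^2\Delta$. Let $J=[-\theta/2,\theta/2]$, and let $Y$ be a linear combination of $e^{\pm iNs}$ with no zeros in $J$. The Poisson integral of $Y$ is a non-zero incident wave. By separation of variables, a multiple of it has the form $w=R(r)Y(s)$, where $R$ is real and $R(r)/r^N\to1$ as $r\to0$. Suppose that $a\in L^\infty(J)$ satisfies
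\begin{equation}\label{eq:moments}
\int_Ja(s)\,Y(s)\,e^{\pm i(N+2)s}\dd s=0.
\end{equation}
Then $g''+(N+2)^2g=\chi_JaY$ has a solution $g\in C^{1,1}(\R)$ supported in $J$. Put $u=4\zeta(r)r^{N+2}g(s)$, where $0\le\zeta\le1$ is smooth, equals $1$ near $0$, and vanishes for $r\ge r_0$. If $r_0$ is small, then $\abs{w+u}\ge cr^N$ in the sector $\Omega=\{r\le r_0,\ s\in J\}$. So \eqref{eq:V} is bounded, and $V=a(s)+o(1)$ in $\Omega$ as $r\to0$. It remains to find $a$ with $\norm{a-1}_{L^\infty}$ arbitrarily close to a number $\delta_0<1$ for which $\delta_0/(1-\delta_0)\le C(\pi-\theta)^3/\theta^2$.

If $\theta<\pi/2$, take $Y=e^{iNs}$, and let $1-a$ be the orthogonal projection of $1$ onto the span of $e^{2is}$ and $e^{-i(2N+2)s}$ in $L^2(J)$. Then \eqref{eq:moments} holds. As $N\to\infty$, the function $1-a$ tends uniformly to $\delta_0e^{2is}$, where $\delta_0=(\sin\theta)/\theta$. Here $\delta_0/(1-\delta_0)\le C/\theta^2$.

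If $\theta\ge\pi/2$, take $N=1$ and $Y=\cos s$. Put $\psi=\cos s\cos3s$ and
\[
a=1-\delta_0\operatorname{sgn}\psi,\qquad\delta_0=\int_J\psi\Big/\int_J\abs\psi.
\]
Then \eqref{eq:moments} holds by parity and the choice of $\delta_0$. We have $0<\int_J\psi=\frac12\sin\theta\,(1+\cos\theta)\le C(\pi-\theta)^3$. Since $\psi<0$ on $]\pi/6,\pi/4]$, the integral $\int_J(\abs\psi-\psi)$ is bounded below by a positive absolute constant. Hence $\delta_0/(1-\delta_0)\le C(\pi-\theta)^3$.
\end{proof}

In a widened corner an incident wave can imitate a non-real exponential, which Lemma~\ref{lem:halfplane} forbids in a true ideal corner. The exponents that we need are the Papkovich--Fadle eigenvalues of a clamped strip \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}~ii)]
The function $1+(\sin2\omega)/(2\omega)$ is an entire function of $\omega^2$ of order $1/2$, so it has infinitely many zeros. None of them is real, and they satisfy $\sinh\abs{2\Im\omega}\le2\abs\omega$. We can therefore fix a zero $\omega$ with $0<\abs{\arg\omega}<\alpha\pi/2$. Then $\cos\omega s$ has no real zeros, and
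\[
\int_{-1}^1\cos^2\omega s\dd s=\int_{-1}^1\cos\omega s\,\sin\omega s\dd s=0.
\]
So $g''+\omega^2g=\chi_{[-1,1]}\cos\omega s$ has a solution $g\in C^{1,1}(\R)$ supported in $[-1,1]$.

Let
\[
\Psi(z)=\exp\Bigl(-\frac\omega{1-\alpha}(1+z)^{1-\alpha}\Bigr),\qquad\text{so that}\qquad\frac{\Psi'}\Psi=-\omega(1+z)^{-\alpha}.
\]
By the choice of $\arg\omega$, we have $\abs{\Psi(z)}\le\exp(-c\abs{1+z}^{1-\alpha})$ for $\Re z\ge0$. The Paley--Wiener theorem, applied to $\Psi$ and $\Psi'$, gives $\Psi(z)=\int_0^\infty e^{-\xi z}\phi(\xi)\dd\xi$ with $\phi,\xi\phi\in L^2(\R_+)$. Write $(x,y)=(x_1,x_2)$. By \eqref{eq:herglotz},
\[
w(x,y)=\int_0^\infty\sqrt{2\xi y/\pi}\,K_{i\sqrt\lambda}(\xi y)\,\cos(\xi x)\,\phi(\xi)\dd\xi
\]
is an incident wave. The Legendre function $\mathcal P=P_{-1/2+i\sqrt\lambda}$ is bounded and continuous on $[1,\infty[$, with $\mathcal P(1)=1$, and by \cite[7.141]{GR},
\[
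\sqrt{2z/\pi}\,K_{i\sqrt\lambda}(z)=z\int_1^\infty e^{-zr}\,\mathcal P(r)\dd r\qquad(z>0).
\]
We insert this formula, put $d=y^\alpha$ and $x=d\,s$, and substitute $yr=y+d\,\tau$. The result is
\[
\frac{w(x,y)}{\Psi(y)}=-\frac12\sum_\pm\int_0^\infty\mathcal P\Bigl(1+\frac{d\,\tau}y\Bigr)\,\frac{d\,\Psi'(y+d\,(\tau\pm is))}{\Psi(y)}\dd\tau.
\]
As $y\to\infty$, the integrand tends to $-\omega e^{-\omega(\tau\pm is)}$, uniformly for $\abs s\le1$. For $y\ge1$ it is dominated by the integrable function $C\exp(-\Re\omega\int_0^\tau(2+\tau')^{-\alpha}\dd\tau')$. Therefore
\[
w=\Psi(y)\,(\cos\omega s+o(1))\qquad\text{uniformly for }\abs x\le y^\alpha.
\]

Now put $u=\zeta(y)\,y^{2\alpha-2-m}\,\Psi(y)\,g(x/y^\alpha)$, where $\zeta$ rises smoothly from $0$ to $1$ on $[T,T+1]$. This function is square integrable and vanishes outside $\Omega=\{\abs x\le y^\alpha,\ y\ge T\}$. Also $u=o(\abs{\Psi(y)})$, so $w+u$ has no zeros in $\Omega$ if $T$ is large. In $\p_y^2u$ each derivative which does not fall on $\Psi$ produces a factor $O(1/y)$, while $\Psi'/\Psi=O(y^{-\alpha})$ and $\Psi''/\Psi=y^{-2\alpha}(\omega^2+o(1))$. Thus in $\Omega$, as $y\to\infty$,
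\[
-(H_0-\lambda)u=y^2\Delta u+\Bigl(\lambda+\frac14\Bigr)u=y^{-m}\,\Psi(y)\bigl(g''(s)+\omega^2g(s)+o(1)\bigr).
\]
Since $g''+\omega^2g=\cos\omega s$ is bounded away from zero on $[-1,1]$, the potential \eqref{eq:V} is bounded and equals $y^{-m}(1+o(1))$ in $\Omega$.
\end{proof}

\end{document}
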